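\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{open}{Open Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cont}{\operatorname{cont}}
\newcommand{\rank}{\operatorname{rank}}

\title{On ranking Lyndon words with fixed content}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The rank of a Lyndon word, with fixed content, is the number of lexicographically smaller Lyndon words having the same number of occurrences of each letter.
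It is known to be computable in polynomial time over each fixed alphabet.
We prove that over an arbitrary alphabet the problem is \#P-complete, and that the same holds for necklaces.
For words of length $n$ on $k \ge 8$ letters, time $O(n^{k+2})$ is enough, while time $O(n^{k-5-\varepsilon})$ is impossible under the Strong Exponential Time Hypothesis.
We also show that the difficulty comes from the order: in a different order, Lyndon words and necklaces of any given content can be ranked and unranked in polynomial time.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $A$ be a finite ordered alphabet.
A \emph{necklace} is a word which is lexicographically least among its conjugates, and a \emph{Lyndon word} is a primitive necklace.
To \emph{rank} an element of a finite ordered set is to count the elements that precede it, and to \emph{unrank} is to recover the element from this number.

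The Lyndon words and the necklaces of a given length can be ranked and unranked in polynomial time.
This was proved by Kociumaka, Radoszewski and Rytter~\cite{KRR} and by Kopparty, Kumar and Saks~\cite{KKS}.
A practical algorithm is due to Sawada and Williams~\cite{SW}, and faster ones were recently obtained by Zambonin, Cust\'odio, Moura and Panario~\cite{ZCMP}.
Polynomial ranking algorithms are also known for bracelets~\cite{ADGP1} and for binary unlabelled necklaces~\cite{A}.

It is often natural to prescribe the \emph{content} of the words, that is, the number of occurrences of each letter.
For instance, the Lyndon words with a given content index a basis of a multihomogeneous component of the free Lie algebra (see~\cite{R1}).
These words are counted by Witt's formula, and they can be listed efficiently~\cite{S}.
Hartman and Sawada~\cite{HS} showed how to rank and unrank them in polynomial time on two letters.
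Adamson, Deligkas, Gusev and Potapov~\cite[Section 6.4]{ADGP2} treated larger alphabets.
Their dynamic programming runs through the vectors bounded by the content, so the degree of the polynomial grows with the number of letters.
This leaves open whether there is a polynomial algorithm for all alphabets at once, as there is when only the length is prescribed.
To our knowledge, no lower bound for the problem was known.

In this paper we answer this question.
We prove that ranking with fixed content is \#P-complete, both for Lyndon words and for necklaces (Theorem~\ref{theo:hard}), and that unranking is \#P-hard (Corollary~\ref{cor:unrank}).
The proof rests on a congruence (Lemma~\ref{lem:congruence}).
For a suitable Lyndon word, the rank modulo a prime determines, modulo that prime, the number of ways of writing a given vector as a sum of contents of prefixes of a given word.

Next, we consider a fixed alphabet with $k$ letters.
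We show that, under the Strong Exponential Time Hypothesis, the best exponent in the running time is $k$ up to an additive constant (Theorem~\ref{theo:seth}).
Thus the known approach by dynamic programming is close to optimal.

Finally, we prove that if one is free to choose the order, then ranking and unranking with fixed content are polynomial over arbitrary alphabets (Theorem~\ref{theo:index}).

Some remarks and open problems are collected in Section~\ref{sec:conclusions}.

\section{Definitions and notations}
\label{sec:def}

Our terminology on words follows~\cite{L}.
The length of a word $w$ is $|w|$, and $|w|_a$ is the number of occurrences of the letter $a$ in $w$.
The \emph{content} of $w$ is the vector $\cont(w) = (|w|_a)_{a \in A}$.
Inequalities between vectors are meant entry by entry, and we write $j \mid \be$ if the integer $j$ divides every entry of $\be$.
A prefix of $w$ is \emph{proper} if it is different from $w$; it may be empty.
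The words $uv$ and $vu$ are \emph{conjugate}, and a nonempty word is \emph{primitive} if it is not a power of a shorter word.
Every necklace is a power of a unique Lyndon word.

If $\bn$ is a content whose entries have sum $n$, we write $\binom{n}{\bn}$ for the multinomial coefficient, which counts the words with content $\bn$.
By Witt's formula, the number of Lyndon words with content $\bn$ is
$$
\frac1n \sum_{j \mid \bn} \mu(j) \binom{n/j}{\bn/j},
$$
where $\mu$ is the M\"obius function.
Replacing $\mu$ by Euler's function $\varphi$ gives the number of necklaces.

\begin{definition}
\label{def:rank}
The \emph{rank} of a Lyndon word (resp.\ necklace) $w$ is the number of Lyndon words (resp.\ necklaces) $v$ such that $\cont(v) = \cont(w)$ and $v < w$.
\end{definition}

When the entries of $\cont(w)$ are coprime, all words with this content are primitive and the two ranks agree.
We then denote them by $\rank(w)$.

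\begin{example}
Let $a<b<c$.
The Lyndon words with content $(2,1,1)$ are $aabc$, $aacb$ and $abac$.
Their ranks are $0$, $1$ and $2$.
\end{example}

The input of the ranking problem is the word $w$, whose letters are given as integers.
The input of the unranking problem is a content, in unary, and a rank, in binary.
Hardness for \#P always refers to polynomial-time Turing reductions.
We use two results from complexity theory.
The first one is Valiant's theorem that counting the perfect matchings of a bipartite graph is \#P-hard~\cite{V}.
The second one concerns the problem \textsc{Subset Sum}: given $N$ positive integers and a target $T$, decide whether some of them add up to $T$.
We write SETH for the Strong Exponential Time Hypothesis~\cite{IP}.

\begin{theorem}[Abboud, Bringmann, Hermelin and Shabtay~\cite{ABHS}]
\label{theo:abhs}
Assume SETH.
For every $\eta>0$ there is $\delta>0$ such that \textsc{Subset Sum} cannot be solved in time $O(T^{1-\eta}2^{\delta N})$.
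\end{theorem}

It is convenient to compare Lyndon words through their infinite powers $\ell^\omega = \ell\ell\ell\cdots$.
We need the following form of two classical facts; see~\cite{R2} and~\cite[Section 4]{DRR}.
\begin{enumerate}
\item[(L1)] If $s$ is a nonempty suffix of a Lyndon word $\ell$, then $\ell^\omega \le s^\omega$.
\item[(L2)] Every word has a unique factorization $\ell_1 \cdots \ell_r$ into Lyndon words such that $\ell_1^\omega \ge \cdots \ge \ell_r^\omega$.
\end{enumerate}

\section{Lyndon words above a threshold}
\label{sec:threshold}

In this section we recall the method behind the known ranking algorithms.
The code defined below and its generating series by length appear, in different forms, in~\cite{KRR,SW,ZCMP}.
We need a version with several variables, and we include its short proof.

\begin{definition}
\label{def:code}
For a word $u = u_1 \cdots u_r$, where the $u_i$ are letters, we set
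$$
B(u) = \{ u_1 \cdots u_{i-1} c \mid 1 \le i \le r,\ c \in A,\ c > u_i \}.
$$
We denote by $\Lambda(u)$ the set of Lyndon words $\ell$ such that $\ell^\omega$ has a prefix in $B(u)$.
\end{definition}

No word of $B(u)$ is a proper prefix of another one.
A finite or infinite word of length at least $|u|$ has a prefix in $B(u)$ if and only if its prefix of length $|u|$ is greater than $u$.
In particular, if an infinite word has a prefix in $B(u)$, then so has every greater infinite word.

We call $u$ a \emph{prenecklace} if each factor of $u$ is greater than or equal to the prefix of $u$ of the same length.
Every prefix of a necklace has this property.

\begin{lemma}
\label{lem:code}
Let $u$ be a prenecklace.
A word belongs to $B(u)^*$ if and only if all the factors of its Lyndon factorization belong to $\Lambda(u)$.
\end{lemma}
\begin{proof}
Write $B=B(u)$.
A nonempty suffix of a word of $B$ has the form $u_{h+1} \cdots u_{i-1}c$ with $c>u_i$, and
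$$
u_{h+1} \cdots u_{i-1}c > u_{h+1} \cdots u_i \ge u_1 \cdots u_{i-h}.
$$
Hence this suffix has a prefix in $B$.
It follows that a word is in $B^*$ if and only if each of its nonempty suffixes has a prefix in $B$.

Suppose that $\ell_1 \cdots \ell_r \in B^*$, with $\ell_1^\omega \ge \cdots \ge \ell_r^\omega$.
Then $\ell_r$ has a prefix in $B$, and therefore so have all the words $\ell_i^\omega$.

For the converse it is enough to prove that $\Lambda(u) \subseteq B^*$.
Let $s$ be a nonempty suffix of $\ell \in \Lambda(u)$.
By (L1), the word $s^\omega$ has a prefix $y \in B$.
If $|y|>|s|$, then $y = sy'$, where $y'$ is a nonempty suffix of $y$ and a prefix of $s^\omega$.
Then $y'$ has a prefix in $B$, which is a proper prefix of $y$, and this is impossible.
Thus $y$ is a prefix of $s$.
Since this holds for every $s$, we have $\ell \in B^*$.
\end{proof}

Let $\lambda : A^* \to \N^r$ be a morphism, called the \emph{weight}, such that $|w|$ is a linear function of $\lambda(w)$.
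We denote the value of this linear function on a vector $\be$ by $|\be|$.
The content is an example of a weight.

\begin{lemma}
\label{lem:formula}
Let $u$ be a prenecklace, and let $L_\be$ be the number of words of weight $\be$ in $\Lambda(u)$.
Define integers $s_\be$ and $c_\be$ by $s_{\mathbf 0}=1$ and, for $\be \neq \mathbf 0$,
$$
s_\be = \sum_{y \in B(u)} s_{\be - \lambda(y)}, \qquad
c_\be = \sum_{y \in B(u)} |y|\, s_{\be - \lambda(y)},
$$
where $s_\be=0$ if $\be$ has a negative entry.
Then $|\be|\, L_\be = \sum_{j \mid \be} \mu(j)\, c_{\be/j}$.
\end{lemma}
\begin{proof}
Let $X$ be a tuple of $r$ commuting variables, and let $F = \sum_{y \in B(u)} X^{\lambda(y)}$.
Since $B(u)$ is a prefix code, Lemma~\ref{lem:code} and (L2) give
$$
\sum_\be s_\be X^\be = \frac{1}{1-F} = \prod_{\ell \in \Lambda(u)} \frac{1}{1-X^{\lambda(\ell)}}.
$$
Take logarithms and apply the derivation $X^\be \mapsto |\be| X^\be$.
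We obtain $c_\be = \sum_{j \mid \be} |\be/j|\, L_{\be/j}$, and we conclude by M\"obius inversion.
\end{proof}

\begin{corollary}
\label{cor:upper}
Over a fixed alphabet with $k$ letters, the rank of a Lyndon word, or of a necklace, of length $n$ can be computed in time $O(n^{k+2})$.
\end{corollary}
\begin{proof}
Let $w$ be the given word and $\bn$ its content.
Apply Lemma~\ref{lem:formula} to $u=w$, with the content as weight.
There are $L_\bn$ Lyndon words, and $\sum_{j \mid \bn} L_{\bn/j}$ necklaces, with content $\bn$ that are greater than $w$.
The rank follows by subtraction from the total number.
We need at most $(n+1)^k$ values $s_\be$, and each of them is a sum of at most $kn$ integers of $O(n)$ bits.
The remaining operations fit in the same bound.
\end{proof}

\section{Arbitrary alphabets}
\label{sec:hard}

This section is devoted to the proof of our main result.

\begin{theorem}
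\label{theo:hard}
Computing the rank of a Lyndon word among the Lyndon words with the same content is \#P-complete.
The same is true for necklaces.
\end{theorem}

The proof has two steps.
We first relate the rank to a counting problem on prefixes, and then we encode sums of arbitrary vectors by prefixes.

\subsection{A congruence for the rank}
\label{sec:congruence}

We fix an integer $d \ge 1$ and use the alphabet with $d+5$ letters
$$
a < b < \alpha < \beta < \gamma_1 < \cdots < \gamma_d < z.
$$
Let $C = \{\alpha,\beta,\gamma_1,\ldots,\gamma_d\}$.

\begin{definition}
\label{def:W}
Given $x \in C^*$, $m \ge 2$ and $\bc \in \N^C$, we denote by $W(x,m,\bc)$ the number of $m$-tuples of proper prefixes of $x$ whose contents add up to $\bc$.
The triple $(x,m,\bc)$ is \emph{admissible} if $x$ begins with $\alpha\gamma_i$ for some $i$, and $\bc \ge \cont(x\beta^{m-1})$.
\end{definition}

Let $(x,m,\bc)$ be admissible, and let $p$ be a prime greater than $m$ and than every entry of $\bc$.
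We extend $\bc$ to a content $\bn$ on the whole alphabet by setting
$$
n_a = m, \qquad n_b = p-m, \qquad n_z = m,
$$
and we let $n$ be the sum of the entries of $\bn$.
As $\gcd(m,p-m)=1$, every word with content $\bn$ is primitive.
Thus there are $\frac1n\binom{n}{\bn}$ necklaces with content $\bn$, and all of them are Lyndon words.
Finally, we set
\begin{equation}
\label{eq:w}
w = a\,x\,v\,(a\beta)^{m-1},
\end{equation}
where $v$ consists of the letters needed to obtain $\cont(w)=\bn$, written in nonincreasing order.
The word $v$ exists by admissibility, and it does not contain $a$.

\begin{lemma}
\label{lem:last}
The word $w$ is a Lyndon word.
It is the greatest necklace with content $\bn$ that has $ax$ as a prefix.
\end{lemma}
\begin{proof}
The word $w$ begins with $a\alpha$, while every other occurrence of $a$ is followed by $\beta$.
Hence $w$ is a Lyndon word.

Suppose that $w'>w$ is a necklace with content $\bn$ and prefix $ax$.
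Write $w = res$ and $w' = re's'$, where $e<e'$ are letters.
Then $|r| \ge |ax|$, and the words $es$ and $e's'$ have the same content, so $e'$ occurs in $s$.

If the distinguished occurrence of $e$ lies in $v$, then $e'$ does not occur after it in $v$, since $v$ is nonincreasing.
Therefore $e'=\beta$, and the part of $v$ starting at $e$ contains only the letters $b$ and $\alpha$.
If it lies in $(a\beta)^{m-1}$, then $e=a$ and $e'=\beta$.
In both cases, all the letters of $es$ are at most $\beta$, and $|es|_a = |es|_\beta$.

Consequently all the letters of $s'$ are at most $\beta$, and $|s'|_a = |s'|_\beta+1$.
So some occurrence of $a$ in $s'$ is not followed by $\beta$.
Since $w'$ begins with $a$, the conjugate of $w'$ starting at this occurrence begins with $aa$, with $ab$, or with $a\alpha$ followed by a letter which is at most $\beta$.
This conjugate is smaller than $w'$, which begins with $a\alpha\gamma_i$.
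We have reached a contradiction.
\end{proof}

\begin{lemma}
\label{lem:congruence}
With the notations above, one has
$$
W(x,m,\bc) \equiv (-1)^{m-1}\, m \left( \frac1n \binom{n}{\bn} - 1 - \rank(w) \right) \pmod p .
$$
\end{lemma}
\begin{proof}
Let $B = B(x)$.
The words of $B$ contain neither $a$ nor $b$, and they can contain $z$ only as their last letter.
Let $\mathcal Q$ be the set of words with content $\bn$ of the form
\begin{equation}
\label{eq:Q}
(a\,y_1 f_1)(a\,y_2 f_2) \cdots (a\,y_m f_m),
\end{equation}
where $y_1,\ldots,y_m \in B$ and the words $f_1, \ldots, f_m$ do not contain $a$.
Since $B$ is a prefix code, the $y_i$ and the $f_i$ are determined by the word.

We claim that $\mathcal Q$ is the set of conjugates beginning with $a$ of the necklaces with content $\bn$ that are greater than $w$.
Let $w'$ be such a necklace.
It begins with $a$ and, by Lemma~\ref{lem:last}, not with $ax$.
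As $w'>w$, it has a prefix in $aB$.
Each conjugate of $w'$ beginning with $a$ is at least $w'$, so it has a prefix in $aB$ too.
Since the words of $B$ do not contain $a$, all these conjugates are in $\mathcal Q$.
Conversely, the least conjugate of a word of $\mathcal Q$ has a prefix in $aB$, and so it is greater than $w$.
This proves the claim.
All the words considered being primitive, we deduce that
$$
|\mathcal Q| = m \left( \frac1n \binom{n}{\bn} - 1 - \rank(w) \right).
$$

Let us now count the words~\eqref{eq:Q} for a given tuple $(y_1,\ldots,y_m)$.
For each letter $c \neq a$, let $r_c = n_c - |y_1 \cdots y_m|_c$.
We may suppose that all the $r_c$ are nonnegative.
We have $r_b = p-m$.
Let $e$ be the sum of the $r_c$ for $c \in C \cup \{z\}$.
Choosing $f_1,\ldots,f_m$ amounts to arranging the $p-m+e$ remaining letters together with $m-1$ separators.
The number of choices is therefore
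\begin{equation}
\label{eq:term}
\frac{(p-1+e)!}{(m-1)!\,(p-m)!\,\prod_{c \in C \cup \{z\}} r_c!}.
\end{equation}
By the choice of $p$, the denominator is not divisible by $p$.
Hence \eqref{eq:term} is a multiple of $p$ if $e \ge 1$.
If $e=0$, it is equal to $\binom{p-1}{m-1}$, which is congruent to $(-1)^{m-1}$ modulo $p$.

It remains to count the tuples with $e=0$.
Such a tuple uses all the $m$ letters $z$, so that $y_i = x_i z$ for each $i$, where $x_i$ is a proper prefix of $x$.
Every proper prefix of $x$ followed by $z$ is in $B$, and the condition $e=0$ then says that the contents of the $x_i$ add up to $\bc$.
Thus there are $W(x,m,\bc)$ such tuples, and $|\mathcal Q| \equiv (-1)^{m-1} W(x,m,\bc) \pmod p$.
\end{proof}

\begin{example}
Let $d=1$, $x = \alpha\gamma\beta\alpha$, $m=2$ and $\bc = (2,2,2)$.
The only pair of proper prefixes with total content $\bc$ is $(\alpha\gamma\beta,\alpha\gamma\beta)$, so $W(x,m,\bc)=1$.
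For $p=3$ we obtain
$$
w = a\,\alpha\gamma\beta\alpha\,zz\gamma b\,a\beta .
$$
There are $113400$ Lyndon words with the content of $w$.
Summing~\eqref{eq:term} over the pairs of words of $B(x)$ gives $|\mathcal Q| = 94562$, whence $\rank(w) = 66118$.
As expected, $-94562 \equiv 1 \pmod 3$.
\end{example}

\subsection{Sums of vectors}
\label{sec:vectors}

The contents of the prefixes of a word form an increasing chain.
In the next lemma we turn an arbitrary list of vectors into such a chain, and we use the letters $\alpha$ and $\beta$ to exclude the unwanted prefixes.
As in~\cite{V}, the count is recovered from its residues modulo small primes.

\begin{lemma}
\label{lem:vectors}
Let $m \ge 2$ and $M,K \ge 1$.
Let $\bv_1,\ldots,\bv_M \in \N^d$ have entries smaller than $K$, and let $\bt \in \N^d$ have entries at most $mK$.
Set $H = 2m^2MK$.
The number $S$ of tuples $(i_1,\ldots,i_m)$ such that $\bv_{i_1}+\cdots+\bv_{i_m} = \bt$ can be computed from the ranks of $O(m^2 M \log (2M))$ Lyndon words on $d+5$ letters.
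These words have length at most $n_0 = O(dH\log H)$, and the entries of each of their contents are coprime.
Apart from the computation of the ranks, the time needed is $O(n_0^2 \log^2 n_0)$ for each word.
\end{lemma}
\begin{proof}
Let $\one=(1,\ldots,1) \in \N^d$.
Set $h_0=0$ and $\bp_0 = \mathbf 0$, and for $1 \le i \le M$ set
$$
h_i = mM+i, \qquad \bp_i = \bv_i + h_iK\,\one .
$$
All the entries of $\bp_i-\bp_{i-1}$ are positive.
Let $D_i$ be a word over $\{\gamma_1,\ldots,\gamma_d\}$ with this content.
We define
$$
X_i = \alpha\, D_i\, \alpha^{h_i-h_{i-1}-1}\, \beta^{h_i-h_{i-1}}, \qquad x = X_1 \cdots X_M\, \alpha .
$$
Every proper prefix $y$ of $x$ satisfies $|y|_\alpha \ge |y|_\beta$.
Equality holds if and only if $y = X_1 \cdots X_i$ for some $0 \le i \le M$.
In this case $y$ contains $h_i$ letters $\alpha$ and $h_i$ letters $\beta$, and its content on the letters $\gamma_j$ is $\bp_i$.

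For each integer $J$ with $mh_1 \le J \le mh_M$, let $\bc_J \in \N^C$ have the entry $J$ at $\alpha$ and at $\beta$, and the entries $\bt+JK\one$ at the letters $\gamma_j$.
We claim that
\begin{equation}
\label{eq:sum}
S = \sum_{J=mh_1}^{mh_M} W(x,m,\bc_J).
\end{equation}
Consider $m$ proper prefixes of $x$ with total content $\bc_J$.
Together they contain as many letters $\alpha$ as letters $\beta$.
Hence they are of the form $X_1 \cdots X_{i_j}$, for $1 \le j \le m$, and $\sum_j h_{i_j} = J$.
None of the $i_j$ is zero, because
$$
(m-1)h_M = (m^2-1)M < mh_1 \le J .
$$
Given that $\sum_j h_{i_j}=J$, the condition on the letters $\gamma_1, \ldots, \gamma_d$ is equivalent to $\sum_j \bv_{i_j} = \bt$.
Conversely, each tuple counted by $S$ arises in this way for exactly one $J$.
This proves~\eqref{eq:sum}.

Let us check that $(x,m,\bc_J)$ is admissible.
The word $x$ begins with $\alpha$ followed by a letter of $D_1$.
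Since $m^2 \ge m+1$, we have
$$
J \ge m^2M+m \ge h_M+m .
$$
The word $x\beta^{m-1}$ contains $h_M+1$ letters $\alpha$ and $h_M+m-1$ letters $\beta$, and both numbers are at most $J$.
It contains each letter $\gamma_j$ fewer than $(h_M+1)K \le JK$ times.
Thus $\bc_J \ge \cont(x\beta^{m-1})$.

The integer $m$ and the entries of $\bc_J$ are at most $mK+m(m+1)MK \le H$.
Hence Lemma~\ref{lem:congruence} applies with any prime $p>H$, and it gives $W(x,m,\bc_J)$ modulo $p$ from the rank of one word, of length at most $(d+4)p$.
We use the $\lceil m\log_2 M\rceil+1$ smallest primes greater than $H$.
Their product exceeds $M^m \ge W(x,m,\bc_J)$, so the Chinese remainder theorem gives $W(x,m,\bc_J)$ exactly.
The number of these primes is at most $H$, so by Chebyshev's estimate they are $O(H \log H)$.
There are at most $mM$ values of $J$, which gives the announced number of words.

Finally, all the integers involved have $O(n_0\log n_0)$ bits.
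Sieving the primes, writing the word~\eqref{eq:w} and computing the multinomial coefficient and the residues can be done within the stated time by elementary algorithms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:hard}]
One can check in polynomial time that a word is a Lyndon word (or a necklace), that it has the content of $w$, and that it is smaller than $w$.
So both problems are in \#P.

Consider a bipartite graph with $M \ge 1$ edges and with $m \ge 2$ vertices on each side.
Let $d=2m$, let $\bv_1,\ldots,\bv_M \in \{0,1\}^d$ be the incidence vectors of the edges, and let $\bt=\one$ and $K=2$.
The number $S$ of Lemma~\ref{lem:vectors} is $m!$ times the number of perfect matchings.
By that lemma, it can be computed in polynomial time from polynomially many ranks.
The words to be ranked have contents with coprime entries, so it makes no difference whether they are ranked as Lyndon words or as necklaces.
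We conclude by Valiant's theorem.
\end{proof}

\begin{corollary}
\label{cor:unrank}
Unranking Lyndon words, or necklaces, with a given content is \#P-hard.
\end{corollary}
\begin{proof}
The rank of a word of length $n$ is smaller than $n!$.
It can therefore be found by binary search, with $O(n\log n)$ calls to an unranking algorithm.
\end{proof}

\section{Fixed alphabets}
\label{sec:fixed}

The reduction of Lemma~\ref{lem:vectors} uses one letter for each coordinate and only five more.
Moreover, for fixed $m$ and $d$, the length of the words is almost linear in $K$.
This allows us to show that the exponent in Corollary~\ref{cor:upper} cannot be lowered by much.

\begin{theorem}
\label{theo:seth}
Assume SETH.
Let $k \ge 8$ and $\varepsilon>0$.
There is no algorithm that computes the rank of the Lyndon words of length $n$ on $k$ letters in time $O(n^{k-5-\varepsilon})$.
The same is true for necklaces.
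\end{theorem}
\begin{proof}
Let $d=k-5 \ge 3$, and suppose that ranks can be computed in time $O(n^{d-\varepsilon})$.
We may assume that $\varepsilon \le 1/2$.
Let $\eta = \varepsilon/(2d)$, and let $\delta$ be given by Theorem~\ref{theo:abhs}.
We fix an integer $m \ge \max(2,(d+2)/\delta)$.
In what follows, the implied constants may depend on $d$, $\varepsilon$ and $m$.

Consider an instance of \textsc{Subset Sum} with $N$ integers, all of them at most the target $T$.
Divide the integers into $m$ groups of size at most $\lceil N/m \rceil$, and set $G=m2^m$.
For each $j \in \{1,\ldots,m\}$ and each subset of the $j$-th group, possibly empty, whose sum $\sigma$ is at most $T$, write down the number $\sigma G+2^{j-1}$.
We obtain a list of $M = O(2^{N/m})$ numbers, none of which exceeds
$$
T' = TG+2^m-1 .
$$

Choose $m$ terms of this list, with repetitions allowed.
Their powers of two add up to less than $G$.
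Hence the terms have sum $T'$ if and only if their values $\sigma$ have sum $T$ and their powers of two have sum $2^m-1$.
A sum of $m$ powers of two has $m$ nonzero binary digits only when these powers are distinct.
So the second condition says that exactly one term comes from each group.
Thus the instance has a solution if and only if $T'$ is a sum of $m$ terms of the list.

Let $K$ be the least integer with $K^d>T'$, so that $K=O(T^{1/d})$.
Let $\bv_1,\ldots,\bv_M \in \N^d$ be the expansions in base $K$ of the terms of the list.
Then $m$ terms have sum $T'$ if and only if the sum $\bt=(t_1,\ldots,t_d)$ of their expansions satisfies
$$
t_1+t_2K+\cdots+t_dK^{d-1} = T', \qquad 0 \le t_j < mK .
$$
At most $m^d$ vectors $\bt$ satisfy these conditions, since each $t_j$ is determined modulo $K$ by the previous entries.

We apply Lemma~\ref{lem:vectors} to each of these vectors.
Altogether we rank $O(M\log(2M))$ words of length at most $n_0=O(MK\log(2MK))$.
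Since $d-\varepsilon>2$, the time spent on each word, including the reduction, is
$$
O(n_0^{d-\varepsilon}) = O\big((MK)^{d-\varepsilon/2}\big).
$$
The total time, including the construction of the list, is therefore
$$
O\big(2^{(d+2)N/m}\,K^{d-\varepsilon/2}\big) = O\big(2^{\delta N}\,T^{1-\eta}\big).
$$
This contradicts Theorem~\ref{theo:abhs}.
As before, the argument applies equally to Lyndon words and to necklaces.
\end{proof}

\section{Ranking in another order}
\label{sec:index}

For some applications, such as coding, any bijection with an interval of integers is sufficient.
We call \emph{indexing} of a finite set $E$ a bijection from $E$ onto $\{0,\ldots,|E|-1\}$.
We say that a family of indexings is \emph{polynomial} if they and their inverses are computable in polynomial time.

\begin{theorem}
\label{theo:index}
The Lyndon words with content $\bn$ have an indexing which is polynomial in their length $n$, uniformly in $\bn$ and in the alphabet.
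The same is true for necklaces.
\end{theorem}

We shall place the letters one at a time, keeping track of the symmetry that is left.
For this we need a variant of the result of Hartman and Sawada~\cite{HS}, in which the letters are blocks of bits.
Let $\{0,1\}^h$ be ordered lexicographically.
We denote by $Y(h,r,e)$ the set of Lyndon words of length $r$ over the alphabet $\{0,1\}^h$ that contain $e$ bits $1$ in total.
By M\"obius inversion,
$$
|Y(h,r,e)| = \frac1r\sum_{j \mid \gcd(r,e)} \mu(j)\binom{hr/j}{e/j}.
$$

\begin{lemma}
\label{lem:blocks}
The set $Y(h,r,e)$ can be ranked and unranked, in lexicographic order, in time polynomial in $hr$.
\end{lemma}
\begin{proof}
Take as weight of a word the pair formed by its length and its number of bits $1$.
Let $u$ be a prenecklace of length at most $r$.
The number of letters greater than a given letter and having a given number of bits $1$ is a sum of at most $h$ binomial coefficients.
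So we can count in polynomial time the words of each weight in $B(u)$.
By Lemma~\ref{lem:formula}, we can then compute in polynomial time the number $\nu(u)$ of words in $Y(h,r,e)$ whose prefix of length $|u|$ is greater than $u$.
The rank of $\ell \in Y(h,r,e)$ is $|Y(h,r,e)|-1-\nu(\ell)$.

To unrank, let $s$ be the number of elements greater than the word $\ell$ to be found, and suppose that a proper prefix $u$ of $\ell$ is known.
If $uc$ is a prenecklace and $c'>c$, then $uc'$ is a prenecklace.
So the letters $c$ for which $uc$ is a prenecklace form an interval, whose least element is found by binary search.
This interval contains the next letter $c_0$ of $\ell$.
On this interval we have $\nu(uc)>s$ for $c<c_0$, and $\nu(uc) \le s$ for $c \ge c_0$.
A second binary search gives $c_0$.
Each search takes $O(h)$ steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:index}]
Let $\bn=(n_1,\ldots,n_k)$.
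We may suppose that all the entries are positive, so that $k \le n$.
For a divisor $g$ of $n$, the cyclic group of order $g$ acts on the words with content $\bn$ by rotations through multiples of $n/g$.
Let $\mathcal O(g,\bn)$ be the set of orbits, and let $\mathcal O^*(g,\bn)$ be the set of orbits with trivial stabilizer.
For $g=n$ these two sets correspond to the necklaces and to the Lyndon words.
By Burnside's lemma,
$$
|\mathcal O(g,\bn)| = \frac1g \sum_{j \mid g,\ j \mid \bn} \varphi(j)\binom{n/j}{\bn/j},
$$
and the same formula with $\mu$ in place of $\varphi$ gives $|\mathcal O^*(g,\bn)|$.
We index both sets by recursion on $k$, the case $k=1$ being trivial.

Let $k \ge 2$, and set $\bn'=(n_2,\ldots,n_k)$ and $n'=n-n_1$.
The \emph{pattern} of a word $v$ with content $\bn$ is obtained by replacing the first letter of the alphabet by $1$ and all the other letters by $0$.
We read the pattern as a word of length $g$ over $\{0,1\}^{n/g}$.
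Its least conjugate is $\ell^{j}$ for a unique divisor $j$ of $\gcd(g,n_1)$ and a unique word $\ell \in Y(n/g,\,g/j,\,n_1/j)$.

The orbit of $v$ contains a word with pattern $\ell^j$, and this word is unique up to rotation through a multiple of $n/j$.
A word with pattern $\ell^j$ is determined by the word $v'$ obtained by erasing the first letter of the alphabet.
The word $v'$ is an arbitrary word with content $\bn'$, and the rotation through $n/j$ corresponds to the rotation of $v'$ through $n'/j$.
We have thus a bijection
$$
\mathcal O(g,\bn) \;\longrightarrow\; \bigsqcup_{j \mid \gcd(g,n_1)} Y(n/g,\,g/j,\,n_1/j) \times \mathcal O(j,\bn').
$$
This bijection and its inverse are computable in polynomial time on representatives.
It preserves the order of the stabilizer, so it restricts to the same decomposition for $\mathcal O^*$.

We order the right-hand side first by $j$, then by $\ell$, and then by the index of the orbit of $v'$.
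All the cardinalities involved are given by the formulas above, and $\ell$ is ranked and unranked by Lemma~\ref{lem:blocks}.
Hence the computation of an index, or of the orbit with a given index, takes polynomial time plus one recursive call.
The depth of the recursion is at most $n$, which concludes the proof.
\end{proof}

\section{Remarks and open problems}
\label{sec:conclusions}

In the proof of Theorem~\ref{theo:seth}, the least letter occurs exactly $m$ times in each word to be ranked, and $m$ depends only on $k$ and $\varepsilon$.
So the lower bound holds even for words with a bounded number of conjugates beginning with the least letter.

The exponents in Corollary~\ref{cor:upper} and Theorem~\ref{theo:seth} differ by $7$.

\begin{open}
Determine, under SETH, the optimal exponent for ranking Lyndon words with fixed content on $k$ letters.
\end{open}

Our reduction reads the answer in the residues of the rank, and therefore it says nothing about approximation.

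\begin{open}
Given a Lyndon word $w$, can the number of greater Lyndon words with the same content be approximated within a constant factor in randomized polynomial time?
\end{open}

\end{document}
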